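# The Burgers equation with Poisson forcing on $\mathbb R^d$: pinning, synchronization and the critical slope

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inviscid Burgers equation on $\mathbb R^d$, $d\ge1$, forced by a Poisson field with intensity $dt\,m(dx)$. The measure $m$ is uniformly locally finite, and need not be finite or decay at infinity. We assume that switching off the forcing in some ball lowers the rate at which optimal paths gain action. We construct a stationary global solution, find its growth at infinity, and identify the boundary of its basin of attraction. Solutions started inside the basin coincide with it on a linearly growing ball, after a time with an exponential tail. For finite $m$ we remove the moment assumption from Bakhtin's one-dimensional theorem and determine the pullback basin exactly. It includes the critical slope, where almost sure forward attraction can fail.

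## 1. Introduction

The inviscid Burgers equation with potential forcing is
$$\partial_tu+(u\cdot\nabla)u=-\nabla F,\qquad t\in\mathbb R,\ x\in\mathbb R^d .$$
Its entropy solutions of gradient form $u=\nabla U$ are given by the Lax–Oleinik formula
$$U(t,x)=\inf_{\gamma:\,\gamma(t)=x}\Big\{U(s,\gamma(s))+\int_s^t\Big(\tfrac12|\dot\gamma(r)|^2-F(r,\gamma(r))\Big)dr\Big\}.$$
When $F$ is random, one asks whether the past of the force determines the present velocity, and which initial data are forgotten. A positive answer is called a one force–one solution principle (1F1S).

On the circle and on tori, 1F1S was established in [13, 15], and exponential convergence in [16]. Periodic Poisson forcing is studied further in [11]. On $\mathbb R^d$, Hoang and Khanin [14] constructed a global solution for a white-in-time force with localization properties, and described part of its basin.

The closest earlier result is that of Bakhtin [4, Theorem 4.1]. There $d=1$, and $F$ is a Poisson field with intensity $dt\,m(dx)$ such that $\int(1+|x|)\,m(dx)<\infty$. He constructs a stationary global solution whose velocity tends to $\pm q$ at $\pm\infty$. It attracts, both forward and in the pullback sense, all potentials with $\liminf_{|x|\to\infty}V(x)/|x|>-q$. If $m$ is merely finite, the limit of the velocity is obtained only in an averaged form. No rate is given, the critical slope $-q$ is not treated, and the case of infinite $m$ is raised as a question. A related theorem for boundary forcing on a half-line is in [6].

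For spatially homogeneous forcing on the line, the theory was developed in [5] for Poisson points, and in [3, 7, 12, 17] for other forces and for positive viscosity. Those proofs use translation invariance and the ordering of the line. For an exactly solvable half-space model, Das, Sorensen and Yang [10] classify all invariant measures. They prove pullback convergence in probability up to and including the critical slope.

In this paper we extend the theorem of [4] in four ways.

* The dimension is arbitrary and $m$ may be infinite. We cover every nonzero intensity that vanishes at infinity, however slowly. We also cover every uniformly locally finite background carrying a sufficiently strong local defect.
* The convergence is exponentially fast, and we show that the threshold describing the basin is sharp.
* For finite $m$, the velocity converges at infinity with no moment assumption.
* For finite $m$, we give a necessary and sufficient condition for almost sure pullback attraction, and we show that forward and pullback attraction differ at the critical slope.

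The last three points are new even when $d=1$ and $m$ is finite.

Several ingredients have precedents. Forcing minimizers through a dense column of Poisson points is an idea from [4]. We show that such columns work at a positive density of times, with exponentially high probability and against an infinite background. Shear invariance is used as in [5]. Our hypothesis is modeled on strict monotonicity of principal eigenvalues [2], and our function $h$ on the Agmon distance [1]. The volume computation in Lemma 6.1 is in the spirit of [9].

Section 2 defines the model and Section 3 states the results. Section 4 contains estimates on the action. The global solution is constructed in Section 5, and its behavior at infinity is studied in Section 6. Section 7 describes its basin, and Section 8 treats the critical slope.

## 2. The Poissonian model

We write $B(x,r)$ for an open ball, and $B_r=B(0,r)$. Throughout, $m$ is a Borel measure on $\mathbb R^d$, possibly with atoms, such that
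$$M(m):=\sup_x m(B(x,1))<\infty. \tag{2.1}$$
Let $\omega$ be a Poisson field on $\mathbb R\times\mathbb R^d$ with intensity $dt\,m(dx)$. Almost surely it is locally finite and its points have distinct times. The time shift $(s,x)\mapsto(s-t,x)$ is denoted by $\theta^t$.

A path is an absolutely continuous map $\gamma:[s,t]\to\mathbb R^d$ of finite energy. Set
$$K(\gamma)=\tfrac12\int_s^t|\dot\gamma|^2,\qquad N(\gamma)=\#\{r\in[s,t):(r,\gamma(r))\in\omega\},\qquad A(\gamma)=K(\gamma)-N(\gamma).$$
Let $A^{s,t}(x,y)$ be the infimum of $A$ over paths from $(s,x)$ to $(t,y)$. For space-time points $p,p'$ we also write $A(p;p')$. A path attaining this infimum is a *minimizer*.

The phase space $\mathbb V$ consists of the continuous $V:\mathbb R^d\to\mathbb R$ such that $V(x)/(1+|x|)$ is bounded below. The dynamics is
$$\Phi^{s,t}V(x)=\inf_y\{V(y)+A^{s,t}(y,x)\},\qquad s<t,$$
and a path attaining this infimum is a *$V$-minimizer*.

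By estimate (4.1) below, nearly optimal paths in either problem have energy bounded locally uniformly in the endpoint data. They therefore meet only finitely many Poisson points. It follows that minimizers exist and are broken lines with vertices in $\omega$. It also follows that $\Phi^{s,t}$ maps $\mathbb V$ to itself and that $\Phi^{r,t}\Phi^{s,r}=\Phi^{s,t}$. Where $\nabla\Phi^{s,t}V(x)$ exists, it is the terminal velocity of every $V$-minimizer ending at $x$. We never need uniqueness of minimizers.

A *global solution* is a function $U$ with $U(t,\cdot)\in\mathbb V$ and $U(t,\cdot)=\Phi^{s,t}U(s,\cdot)$ for all $s<t$. We compare velocity fields in the metric of [4], written for potentials:
$$\mathsf d(V,V')=\exp\big(-\sup\{r\ge0: V-V'\text{ is constant on }B_r\}\big).$$

Let $\alpha(t;x,y)=\mathsf EA^{0,t}(x,y)$, which is finite by Lemma 4.1. Concatenating paths shows that $\alpha$ is subadditive, and time reversal shows that it is symmetric in $x,y$. Hence
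$$\lambda=\lambda(m):=-\lim_{t\to\infty}\frac{\alpha(t;x,x)}t=-\inf_{t>0}\frac{\alpha(t;x,x)}t$$
exists. It is nondecreasing in $m$. It does not depend on $x$, because $\alpha(t+2;x,x)\le\alpha(t;y,y)+|x-y|^2$. Since $2\alpha(t;x,y)\ge\alpha(2t;x,x)$, we have
$$\alpha(t;x,y)\ge-\lambda t\qquad\text{for all }t,x,y. \tag{2.2}$$
A Poisson point in $[t/3,2t/3]\times B(x,\sqrt{t/6})$ forces $A^{0,t}(x,x)\le-1/2$, and $A^{0,t}(x,x)\le0$ always. Therefore
$$\lambda(m)\ge\frac1{2t}\Big(1-e^{-t\,m(B(x,\sqrt{t/6}))/3}\Big)\qquad\text{for all }t,x. \tag{2.3}$$

Let $\omega_R$ consist of the points of $\omega$ with spatial coordinate outside $B_R$. The objects $N_R,A_R,\alpha_R,\lambda_R$ are defined as above with $\omega_R$ in place of $\omega$.

A nonnegative random variable $Y$ is *tame* if $\mathsf Ee^{cY}<\infty$ for some $c>0$.

## 3. Main results

Our hypothesis is the pinning condition
$$\lambda_R<\lambda\quad\text{for some }R>0. \tag{P}$$
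Fix such an $R$, and define the deterministic function
$$h(x)=\inf_{t>0}\{\alpha_R(t;0,x)+\lambda t\}.$$
For $V\in\mathbb V$ put
$$\chi(V)=\liminf_{|x|\to\infty}\frac{V(x)+h(x)}{|x|}.$$
The set $\{\chi>0\}$ is the union over $\eta>0$ of the classes
$$\mathbb V_\eta=\{V\in\mathbb V:\ V(x)-V(0)\ge-h(x)+\eta|x|-1/\eta\ \text{ for all }x\}.$$

**Theorem 3.1.** *Assume (2.1) and (P). Then $c|x|-C\le h(x)\le\sqrt{2\lambda}\,|x|$ for some $c,C>0$. There is a random function $U=U_\omega$ on $\mathbb R\times\mathbb R^d$ such that the following hold almost surely.*

1. *$U(0,\cdot)$ depends only on the forcing before time $0$, and $U_\omega(t,x)-U_\omega(t,0)=U_{\theta^t\omega}(0,x)$ for all $t,x$.*
2. *$U$ is a global solution.*
3. *On every ball, $U(t,\cdot)$ is the minimum of finitely many functions $a_i+|x-x_i|^2/(2(t-t_i))$ with $(t_i,x_i)\in\omega$ and $t_i<t$. In particular $u=\nabla U$ is piecewise affine.*
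4. *For every $t$, $U(t,x)=h(x)+o(|x|)$ as $|x|\to\infty$.*
5. *For every $\eta>0$ there are a constant $c_\eta>0$ and a tame $T_\eta$ such that, for all $t\ge T_\eta$ and all $V\in\mathbb V_\eta$,*
$$\mathsf d\big(\Phi^{0,t}V,\,U(t,\cdot)\big)\le e^{-c_\eta t},\qquad \mathsf d\big(\Phi^{-t,0}V,\,U(0,\cdot)\big)\le e^{-c_\eta t}.$$
6. *If $V\in\mathbb V$ and $\chi(V)<0$, then $\mathsf d(\Phi^{0,t}V,U(t,\cdot))$ does not tend to $0$.*

*Moreover, if a global solution $\tilde U$ satisfies $\tilde U(s_n,\cdot)\in\mathbb V_\eta$ for some $\eta$ and some $s_n\to-\infty$, then $\tilde U-U$ is constant. In particular, $u$ is the only skew-invariant velocity field whose potential has $\chi>0$ with positive probability.*

The next theorem computes $h$ when the forcing is homogeneous at infinity.

**Theorem 3.2.** *Assume (2.1), and suppose that $|m-\rho\,\mathrm{Leb}|(B(x,1))\to0$ as $|x|\to\infty$, for some $\rho\ge0$. Let $\bar\lambda=\lambda(\rho\,\mathrm{Leb})$. Then (P) holds if and only if $\lambda>\bar\lambda$, and in that case*
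$$h(x)=q|x|+o(|x|),\qquad q=\sqrt{2(\lambda-\bar\lambda)}.$$
*If $\rho=0$, then (P) holds for every $m\ne0$.*

For finite intensity we can also resolve the boundary of the basin.

**Theorem 3.3.** *Let $0<m(\mathbb R^d)<\infty$ and $q=\sqrt{2\lambda}$. The following hold almost surely.*

1. *$u(0,x)-q\,x/|x|\to0$ as $|x|\to\infty$ through points where $u(0,x)$ is defined.*
2. *Simultaneously for all $V\in\mathbb V$,*
$$\lim_{t\to\infty}\mathsf d\big(\Phi^{-t,0}V,U(0,\cdot)\big)=0\quad\Longleftrightarrow\quad\liminf_{|x|\to\infty}\frac{V(x)}{|x|}\ge-q .$$
3. *For $V(x)=-q|x|$, the distance $\mathsf d(\Phi^{0,t}V,U(t,\cdot))$ does not tend to $0$.*

**Remark 3.1.** Condition (P) requires no decay. Let $m=m_0+\beta\nu$, where $m_0$ is any measure satisfying (2.1) and $\nu\ne0$ is a finite measure carried by $B_R$. Then $\lambda_R\le\lambda(m_0)$, while $\lambda\to\infty$ as $\beta\to\infty$ by (2.3). So (P) holds for all large $\beta$.

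**Remark 3.2.** By stationarity, pullback attraction implies forward attraction in probability. The potential $-q|x|$ is thus attracted forward in probability, but with probability one it loses synchronization at arbitrarily late times.

**Remark 3.3.** Three cases are not settled here. The first is $m=\rho\,\mathrm{Leb}$, for which (P) fails. The second is $\chi(V)=0$ with $m$ infinite. The third is whether an arbitrarily weak defect gives (P) when $\rho>0$; for $d=1$ this is the analogue of the slow bond problem solved in [8].

## 4. Estimates on the action

Constants $c,C$ are deterministic, $Y$ is tame, and all may change from line to line. We use the abbreviation
$$\mathcal E=\varepsilon(|s|+|t|+|x|+|y|)+Y .$$
An inequality containing $\mathcal E$ means the following: for every $\varepsilon>0$ there is a tame $Y$ such that, almost surely, the inequality holds for all values of the variables. The other constants in it do not depend on $\varepsilon$.

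We use the Mecke formula: the expected sum of a nonnegative function over $n$-tuples of distinct Poisson points equals its integral against the $n$th power of the intensity.

**Lemma 4.1.** *There is $c_d>0$ with the following property. Let $\beta,\kappa>0$ satisfy $M(m)\kappa^{-1}(1+(\beta\kappa)^{-d/2})\le c_d$. Let $Y(s,x)$ be the supremum of $N(\gamma)-\beta K(\gamma)-\kappa(t-s)$ over all $t\ge s$ and all paths on $[s,t]$ with $|\gamma(s)-x|\le\sqrt d$. Then $\mathsf Ee^{Y(s,x)}\le2$.*

*Proof.* Suppose $\gamma$ collects the points $(t_1,x_1),\dots,(t_n,x_n)$, in this order. Put $(t_0,x_0)=(s,x)$ and $\tau_i=t_i-t_{i-1}$. Then
$$e^{N-\beta K-\kappa(t-s)}\le\prod_{i=1}^n\exp\Big(1-\kappa\tau_i-\frac{\beta(|x_i-x_{i-1}|-\sqrt d)_+^2}{2\tau_i}\Big).$$
Covering $\mathbb R^d$ by unit balls gives, for every $z$,
$$\int e^{-\beta(|y-z|-\sqrt d)_+^2/(2\tau)}\,m(dy)\le C M(m)\big(1+(\tau/\beta)^{d/2}\big),$$
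where $C$ depends only on $d$. If $c_d$ is small, each factor of the product therefore has integral at most $1/2$ against $d\tau_i\,m(dx_i)$. Summing over all chains of points, we get $\mathsf Ee^{Y(s,x)}\le\sum_{n\ge0}2^{-n}$. ∎

From now on $\kappa$ denotes a value admissible for $\beta=1/2$. The supremum of $Y(a,z)-\varepsilon(|a|+|z|)$ over $(a,z)\in\mathbb Z^{1+d}$ is tame. Any path can be extended backward, as a constant, to an integer time. So every path from $(s,x)$ to $(t,y)$ satisfies
$$A(\gamma)\ge\tfrac12K(\gamma)-\kappa(t-s)-\mathcal E. \tag{4.1}$$

**Lemma 4.2.** *Let $T\ge1$, $0<t\le T$ and $|x-y|^2\le tT$. Then*
$$\mathsf P\{|A^{0,t}(x,y)-\alpha(t;x,y)|>r\}\le Ce^{-r^2/(CT)}+Ce^{-T},\qquad \mathsf E|A^{0,t}(x,y)-\alpha(t;x,y)|\le C\sqrt T.$$
*The largest energy of a minimizer has mean at most $CT$. The constant $C$ depends only on $d$ and an upper bound for $M(m)$.*

*Proof.* Let $Y=Y(0,x)$, with $\beta=1/2$. A minimizer satisfies $K-N\le T/2$ and $N\le K/2+\kappa T+Y$. So both $K$ and $N$ are at most $(2\kappa+1)T+2Y$, which gives the energy bound.

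Put $n=\lceil(2\kappa+3)T\rceil$ and $Z=\inf_\gamma\{K(\gamma)-\min(N(\gamma),n)\}$, over paths from $(0,x)$ to $(t,y)$. Then
$$0\le Z-A^{0,t}(x,y)\le2(Y-T)_+ .$$
Only paths with $K\le n+T/2$ matter for $Z$, so $Z$ depends on a fixed bounded region. Cut this region into $k$ time slabs of equal width, and empty each slab that contains more than one point. The slabs are independent, and the configuration is unchanged with probability tending to $1$ as $k\to\infty$.

Talagrand's inequality [18, Theorem 4.1.1] states that, on a product probability space,
$$\mathsf P(E)\,\mathsf P\{d_T(\cdot,E)\ge r\}\le e^{-r^2/4},\qquad d_T(\xi,E)=\sup_{|a|_2\le1}\ \inf_{\xi'\in E}\sum_i a_i\mathbf 1\{\xi_i\ne\xi_i'\}.$$
The value of $Z$ is attained by a path using at most $n$ points. Changing $j$ of their slabs, together with any other slabs, raises $Z$ by at most $j$. Hence $\mathsf P\{Z\le b-r\}\mathsf P\{Z\ge b\}\le e^{-r^2/(4n)}$ for all $b$ and all $r>0$. Thus $Z$ has Gaussian tails on scale $\sqrt n$ around its median. Together with $\mathsf Ee^Y\le2$, this proves the lemma. ∎

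Now assume (P), and put $\Delta=\lambda-\lambda_R$. The function $h(x,y)=\inf_t\{\alpha_R(t;x,y)+\lambda t\}$ is symmetric, nonnegative and satisfies the triangle inequality. Straight paths show that it is at most $\sqrt{2\lambda}|x-y|$. Hence $h$ is $\sqrt{2\lambda}$-Lipschitz with $h(0)=0$. By (2.2) applied to $\omega_R$,
$$\alpha_R(t;x,y)+\lambda t\ge\max\{\Delta t,\ |h(x)-h(y)|\}. \tag{4.2}$$

**Lemma 4.3.** *There are $\delta,C>0$ such that the following hold for $s<t$.*

(a) $A^{s,t}(x,y)+\lambda(t-s)\ge-\mathcal E$.

(b) $A^{s,t}(x,y)+\lambda(t-s)\le C(|x|+|y|)+\mathcal E$, *provided $t-s\ge|x|+|y|+4$.*

(c) $A_R^{s,t}(x,y)+\lambda(t-s)\ge\max\{\delta(t-s+|x-y|),\,|h(x)-h(y)|\}-\mathcal E$.

(d) *There is a deterministic function $\tau$, with $|z|/C-C\le\tau(z)\le C(1+|z|)$, such that $A^{s,t}(x,y)+\lambda(t-s)\le h(z)+\mathcal E$ whenever $\{x,y\}=\{0,z\}$ and $t-s=\tau(z)$.*

*Proof.* For integers $a<b$ and $x,y\in\mathbb Z^d$, let $T=1+|a|+|b|+|x|+|y|+|x-y|^2/(b-a)$. Apply Lemma 4.2 with $T+r/\varepsilon$ in place of $T$. A deviation larger than $\varepsilon T+r$ then has probability at most $C_\varepsilon e^{-c_\varepsilon(T+r)}$. This is summable over $a,b,x,y$, so for some tame $Y$,
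$$|A^{a,b}(x,y)-\alpha(b-a;x,y)|\le\varepsilon T+Y\quad\text{for all such }a,b,x,y. \tag{4.3}$$
The same holds for $A_R$ and $\alpha_R$.

For (a) and (c), extend the path by straight segments, of duration between $1$ and $2$, to the nearest lattice points at integer times. This costs a bounded amount, so we may assume that the endpoints are lattice points. Fix a large $L$. If $|x-y|\le L(t-s)$, use (4.3) with (2.2) and (4.2), noting that $t-s\ge(t-s+|x-y|)/(1+L)$. Otherwise (4.1) gives
$$A_R^{s,t}(x,y)\ge A^{s,t}(x,y)\ge(L/4-\kappa/L)|x-y|-\mathcal E\ge(\sqrt{2\lambda}+1)|x-y|-\mathcal E,$$
which again suffices.

For (b), put $a=\lceil s+|x|+1\rceil$ and $b=\lfloor t-|y|-1\rfloor$. Go straight from $(s,x)$ to $(a,0)$, optimally to $(b,0)$, and straight to $(t,y)$. The straight pieces cost at most $(|x|+|y|)/2$. For the middle piece use (4.3) and $\alpha(n;0,0)=-\lambda n+o(n)$.

For (d), let $z'$ be a lattice point nearest to $z$. Since $\alpha_R$ is nonincreasing in $t$, there is an integer $n\ge1$ with $\alpha_R(n;0,z')+\lambda n\le h(z')+1+\lambda$. By (4.2), $n\le C(1+|z|)$. By Lemma 4.1, $\alpha_R(n;0,z')\ge|z'|^2/(4n)-\kappa n-\log2$, so $|z'|^2/n\le C(1+|z|)$. Take $\tau(z)=n+3$. Apply (4.3) for $A_R$ on the interval of length $n$ starting at $\lceil s\rceil+1$, and complete the path by two straight segments. Finally use $A\le A_R$. ∎

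Taking expectations in (c), with $\varepsilon=\delta/2$, gives $h(x)\ge\delta|x|/2-C$. This proves the bounds on $h$ in Theorem 3.1.

## 5. Constructing the global solution

We say that a path *visits* at time $r$ if $|\gamma(r)|\le R$. We first show that long minimizers must visit. We then find Poisson points that no visiting minimizer can avoid.

**Lemma 5.1.** *A minimizer from $(s,x)$ to $(t,y)$ that stays outside $B_R$ satisfies $t-s\le C(|x|+|y|)+\mathcal E$.*

*Proof.* Its action is at least $A_R^{s,t}(x,y)$. If $t-s\ge|x|+|y|+4$, compare parts (b) and (c) of Lemma 4.3. Otherwise there is nothing to prove. ∎

Call $(t^*,x^*)\in\omega$ a *gate* if it lies on every minimizer that visits both at some time $\le t^*-2$ and at some time $\ge t^*+2$.

**Lemma 5.2.** *For every $\varepsilon>0$ there is a tame $Y$ such that each interval $[s,t]$ with $t-s\ge\varepsilon(|s|+|t|)+Y$ contains the time of a gate.*

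*Proof.* By (P), $m(B_R)>0$. Choose $x_0\in\operatorname{supp}m$ and a ball $D=B(x_0,r_0)\subset B_R$. Choose $\vartheta\in(0,1)$ with $\vartheta m(D)\le\Delta/8$. For $k\in3\mathbb Z$ let $\Pi_k=[k,k+\vartheta]\times D$. Let $\omega'$ be $\omega$ with all these boxes emptied, and let $A'$ be its action. Put $\mu=\lambda-\Delta/2$.

*Step 1: good times.* Given $H\geq0$, call an interval $[a,b]$ with integer endpoints $a<b$ *bad* if one of the following holds:

* $A'^{\,a,b}(x_0,x_0)>-\mu(b-a)+H$;
* $A_R^{a,b}(x_0,x_0)<-\mu(b-a)-H$;
* $b-a=3$, and $\omega'$ has more than $H$ points in $[a,b]\times B_R$;
* $b-a=3$, and some path on a subinterval of $[a,b]$, starting in $D$, has $A_R(\gamma)<K(\gamma)/2-H$.

This event depends only on $\omega'$ in the time slab $[a,b]$. Let $p_H(\ell)$ be the supremum of its probability over intervals of length $\ell$.

The difference $A'^{\,a,b}-A^{a,b}$ is at most the number of deleted points. That number is Poisson with mean at most $\Delta(b-a)/8$. So Lemma 4.2 gives $p_H(\ell)\le Ce^{-2\zeta\ell}$ for some $\zeta>0$, uniformly in $H$. Also $p_H(\ell)\to0$ as $H\to\infty$ for each $\ell$, by Lemma 4.1. Fix $H$ so that
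$$\sum_{\ell\ge1}p_H(\ell)e^{\zeta\ell}\le\zeta/84 .$$

Call $k\in3\mathbb Z$ *good* if no bad interval meets $[k-1,k+2]$. We claim that, except with probability $Ce^{-cn}$, at least half of $3,6,\dots,3n$ are good.

Apart from an event of that probability, all bad intervals meeting $[2,3n+2]$ have length at most $n$. Select pairwise disjoint ones among them greedily, longest first. The $3$-neighborhoods of all these bad intervals are then covered by intervals of length $3|I|+6\le9|I|$, one for each selected $I$. If half of the indices are not good, these neighborhoods have total measure at least $3n/2$. The selected intervals then have total length at least $n/6$.

Disjoint intervals are bad independently, and there are at most $7n$ possible left endpoints. Summing over disjoint families bounds the probability of this outcome by
$$e^{-\zeta n/6}\prod_I\big(1+p_H(|I|)e^{\zeta|I|}\big)\le e^{-\zeta n/6}e^{7n\zeta/84}=e^{-\zeta n/12}.$$
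This proves the claim. By periodicity it holds for any $n$ consecutive multiples of $3$.

*Step 2: columns.* Fix an integer $n_0\ge8R^2+4H+7\mu+1$. Fix $\vartheta'\le\vartheta$ with $r_0^2/(4\vartheta')>2H+1$. Take disjoint closed intervals $J_i\subset(0,\vartheta')$ of positive length, $|i|\le n_0+1$, arranged in increasing order.

Choose $r_1<r_0/2$ so small that the following holds. Every broken line from $(0,x_0)$ to $(1,x_0)$, whose vertices lie in distinct cells $J_i\times B(x_0,r_1)$, has energy at most $1/4$.

Let $E_k$ be the event that $\omega\cap\Pi_k$ consists of exactly one point $p_i$ in each cell $(k+J_i)\times B(x_0,r_1)$ with $i\ne0$, and at most one point $p_0$ in the central cell. We call these points the *column*. The events $E_k$ have the same positive probability. They are independent of each other and of $\omega'$.

Call $k$ *active* if it is good and $E_k$ occurs. By Step 1, any $n$ consecutive multiples of $3$ include at least $cn$ active ones, except with probability $Ce^{-cn}$.

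*Step 3: active columns contain gates.* Let $k$ be active, and let $\gamma$ be a minimizer that visits at a time $\le k-1$ and at a time $\ge k+2$. We show that $\gamma$ passes through $p_{-1}$, $p_1$, and $p_0$ if present, and is straight between them.

Let $s$ be its last visit up to time $k-1$, and $t$ its first visit from time $k+2$ on. Put $a=\lceil s\rceil-2$ and $b=\lfloor t\rfloor+2$. Suppose the column has $n$ points and $\gamma$ collects $j$ of them.

On $[s,t]$, the path can collect points located in $B_R$ only during $[k-1,k+2]$, so it collects at most $H+j$ of them. Joining its ends to $(a,x_0)$ and $(b,x_0)$ costs at most $4R^2$. Since $[a,b]$ is not bad,
$$A(\gamma|_{[s,t]})\ge-\mu(b-a)-4R^2-2H-j .$$

Now consider the following competitor. It goes straight from $(s,\gamma(s))$ to $(a+3,x_0)$, then optimally for $\omega'$ to $(k,x_0)$, and then through the whole column to $(k+1,x_0)$. It continues optimally for $\omega'$ to $(b-3,x_0)$, and straight to $(t,\gamma(t))$. Since $k$ is good, its action is at most
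$$-\mu(b-a-7)+4R^2+2H+1-n .$$
Hence $n-j\le n_0$. So $\gamma$ collects a column point of negative index and one of positive index.

Consider the piece of $\gamma$ between two successively collected column points. The straight segment between them has action at most $-3/4$. If the piece left $D$, its energy would be at least $r_0^2/(2\vartheta')$. Its action would then be at least $K/2-2H-1>0$, which is impossible.

So the piece stays in $D$. It collects only its initial point, and therefore it is straight, with action at least $-1$. It cannot skip a column point, because a detour through that point has action at most $-7/4$. The assertion of Step 3 follows, and in particular $p_1$ is a gate.

Finally, by Step 2 and a union bound, the supremum of $n-\varepsilon|k|$ over blocks $\{k+3,\dots,k+3n\}$ with no active index has a tame positive part. This proves the lemma. ∎

**Lemma 5.3.** *There are $c_0>0$ and a tame $\ell_0$ with the following property. For $\ell\ge\ell_0$ and $s\in\{-\ell,0\}$, there is a gate $p$ with time in $[s+\ell/3,s+\ell/2]$. It lies on every minimizer that visits by time $s+\ell/4$ and ends in*
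$$\Gamma(s,\ell)=[s+3\ell/4,\infty)\times B_{c_0\ell}.$$

*Proof.* Lemma 5.2 provides the gate. Let such a minimizer end at $(t,x)$, and let $\sigma$ be its last visit. Suppose $\sigma<s+\ell/2+2$. Then $t-\sigma\ge\ell/4-2$ and $|\sigma|+|t|\le4\ell+t-\sigma$. Lemma 5.1 gives
$$(1-\varepsilon)(t-\sigma)\le(C+\varepsilon)(R+c_0\ell)+4\varepsilon\ell+Y .$$
This is false if $c_0,\varepsilon$ are small and $\ell$ exceeds a suitable tame variable. So the minimizer visits at least two time units before and after the gate. ∎

*Proof of parts (1)–(3) of Theorem 3.1.* Define
$$U(t,x)=\lim_{s'\to-\infty}\big[A^{s',t}(0,x)-A^{s',0}(0,0)\big]. \tag{5.1}$$
Take $s=-\ell$ in Lemma 5.3. For $s'\le-\ell$, all minimizers from $(s',0)$ to $\Gamma(-\ell,\ell)$ pass through $p$. So the bracket in (5.1) does not depend on $s'\le-\ell$ for $(t,x)$ in this set. These sets exhaust space-time as $\ell\to\infty$. Hence the limit exists, and part (1) follows from (5.1).

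For either choice of $s$, the same argument gives
$$U(t,x)=U(p)+A(p;(t,x))=A^{s,t}(0,x)+\mathrm{const}\qquad\text{on }\Gamma(s,\ell). \tag{5.2}$$
Every minimizer starting from $p$ has a last Poisson point, and (5.2) gives part (3).

Passing to the limit in the triangle inequality gives $U(t,x)\le U(r,y)+A^{r,t}(y,x)$ for $r<t$. For the converse, take $\ell$ so large that $(t,x)\in\Gamma(-\ell,\ell)$ and $p$ precedes time $r$. Let $y$ be the position at time $r$ of a minimizer from $p$ to $(t,x)$. Then
$$U(t,x)=U(p)+A(p;(r,y))+A^{r,t}(y,x)\ge U(r,y)+A^{r,t}(y,x).$$
This proves part (2), once we know that $U(t,\cdot)\in\mathbb V$. That follows from part (4), whose proof below does not use part (2). ∎

## 6. The behavior of the global solution at infinity

*Proof of part (4) of Theorem 3.1.* Fix $t$, and let $\ell=L|x|$ with $L$ a large constant. We claim that
$$A^{-\ell,t}(0,x)+\lambda(t+\ell)=h(x)+o(|x|). \tag{6.1}$$
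For the upper bound, pass through $(t-\tau(x),0)$ and use Lemma 4.3(b),(d). For the lower bound, split a minimizer at its last visit. Apply Lemma 4.3(a) to the first piece and (c) to the second.

By (a) and (b), also $A^{-\ell,t}(0,0)+\lambda(t+\ell)=o(|x|)$. If $c_0L>1$ and $|x|$ is large, (5.2) shows that $U(t,x)-U(t,0)$ is the difference of these two actions. ∎

Since (5.1) does not involve $R$, the functions $h$ obtained from two admissible radii differ by $o(|x|)$.

*Proof of Theorem 3.2.* Let bars denote objects built from a Poisson field $\bar\omega$ with spatial intensity $\rho\,\mathrm{Leb}$. The shears $(t,x)\mapsto(t,x+vt)$ preserve its law, so
$$\bar\alpha(t;x,y)=\frac{|x-y|^2}{2t}+\bar\alpha(t;0,0)\ge\frac{|x-y|^2}{2t}-\bar\lambda t .$$

Let $\nu$ be the restriction of $(m-\rho\,\mathrm{Leb})_+$ to $B_R^c$. Couple the fields so that $\omega_R$ is contained in the union of $\bar\omega$ and a Poisson field with spatial intensity $\nu$. We have $M(\nu)\to0$ as $R\to\infty$. So, given $\varepsilon>0$, Lemma 4.1 applies to $\nu$ with $\beta=\kappa=\varepsilon$ once $R$ is large.

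Apply it to a minimizer for $A_R^{0,t}(0,x)$. By Lemma 4.2, the mean energy of this path is at most $C(1+t+|x|^2/t)$. We obtain
$$\alpha_R(t;0,x)\ge\big(\tfrac12-C\varepsilon\big)\frac{|x|^2}t-(\bar\lambda+C\varepsilon)t-C, \tag{6.2}$$
with $C$ independent of $R$ and $\varepsilon$.

In the other direction, for fixed $R,T,L$ we have
$$\limsup_{|z|\to\infty}\ \sup_{|w|\le L}\big[\alpha_R(T;z,z+w)-\bar\alpha(T;0,w)\big]\le0. \tag{6.3}$$
Indeed, by the energy bound, the $\bar\omega$-minimizer stays in $B(z,L')$ with probability close to $1$ if $L'$ is large. For fixed $L'$, the two fields can be coupled to agree on $[0,T]\times B(z,L')$ with probability tending to $1$. When both events occur, $A_R\le\bar A$. In any case $A_R-\bar A\le L^2/(2T)-\bar A$, and the right side has bounded second moment. This proves (6.3).

Taking $w=0$ and then $T\to\infty$ in (6.3) gives $\lambda_R\ge\bar\lambda$. By (6.2), $\lambda_R\to\bar\lambda$ as $R\to\infty$. So (P) is equivalent to $\lambda>\bar\lambda$. If $\rho=0$, then $\bar\lambda=0$, and $\lambda>0$ by (2.3).

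Assume (P). Add $\lambda t$ to (6.2), minimize over $t$, and let $\varepsilon\to0$. Since changing $R$ changes $h$ by $o(|x|)$, we get $\liminf h(x)/|x|\ge q$.

For the upper bound, cut the segment $[0,x]$ into $n=\lceil|x|/(qT)\rceil$ equal pieces, and allow time $T$ for each. By (6.3),
$$h(x)\le n\big(q^2T/2+\bar\alpha(T;0,0)+\lambda T\big)+o(n).$$
Let $|x|\to\infty$ and then $T\to\infty$. This gives $\limsup h(x)/|x|\le(q^2/2+\lambda-\bar\lambda)/q=q$. ∎

For the rest of this section $m$ is finite and nonzero, and $\hat m=m(B_R^c)$. Condition (P) holds for all large $R$. To control velocities we show that a moving path collects few points. Write $K_v(\gamma)=\frac12\int|\dot\gamma-v|^2$.

**Lemma 6.1.** *Let $0<v_-<v_+$, and let $R$ be so large that $32e\hat m\le v_-^2$. There are a constant $C$ and an almost surely finite $s_0$ such that*
$$N_R(\gamma)\le\tfrac12K_v(\gamma)+Cs^{1/3}$$
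*for all $s\ge s_0$, all $v$ with $v_-\le|v|\le v_+$, and all paths on subintervals of $[-s,0]$.*

*Proof.* Fix $v$ and an integer $s\ge1$. Put $\xi=v/|v|$ and $a=s^{-1/3}$. List the points of $\omega_R$ collected by $\gamma$ in time order. Call one a *record* if its coordinate along $\xi$ strictly exceeds that of all earlier ones.

Let the records be $(t_j,y_j)$, $1\le j\le n$. Suppose the $j$th is followed by $g_j$ non-records, the last of them at time $t_j+\ell_j$. Set $\ell_j=0$ if $g_j=0$. On each of the disjoint intervals $[t_j,t_j+\ell_j]$, the displacement along $\xi$ is nonpositive. Hence $K_v\ge\frac12v_-^2\sum_j\ell_j$.

Put $z_j=(y_{j+1}-y_j)\cdot\xi-|v|(t_{j+1}-t_j)$. By the Cauchy–Schwarz inequality,
$$K_v\ge\frac1{2s}\Big(\sum_j|z_j|\Big)^2\ge a\sum_j|z_j|-\frac{a^2s}2 .$$
Averaging the two bounds gives
$$e^{N_R-K_v/4}\le e^{a^2s/16}\prod_{j\le n}e^{1+g_j-v_-^2\ell_j/16}\prod_{j<n}e^{-a|z_j|/8}.$$

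We sum the right side over all such configurations of points and apply the Mecke formula. The non-records following a given record contribute a factor at most
$$1+\sum_{g\ge1}(e\hat m)^g\int_0^\infty\frac{\ell^{g-1}}{(g-1)!}e^{-v_-^2\ell/16}\,d\ell=\sum_{g\ge0}\Big(\frac{16e\hat m}{v_-^2}\Big)^g\le2 .$$
With the positions $y_j$ fixed, the time $t_1$ contributes $s$, and each later record time contributes at most $16/(av_-)$. The positions are strictly ordered along $\xi$, so they contribute at most $\hat m^n/n!$. Therefore
$$\mathsf E\sup_\gamma e^{N_R-K_v/4}\le1+s\,e^{a^2s/16}\sum_{n\ge1}\frac{(2e\hat m)^n}{n!}\Big(\frac{16}{av_-}\Big)^{n-1}\le e^{Cs^{1/3}}.$$

Take an $s^{-1/2}$-net of the annulus $v_-\le|v|\le v_+$, of size polynomial in $s$. By Markov's inequality and the Borel–Cantelli lemma, $N_R\le K_{v'}/4+Cs^{1/3}$ for all large integers $s$ and all $v'$ in the net. If $|v-v'|\le s^{-1/2}$, then $K_{v'}\le2K_v+1$. The lemma follows. ∎

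**Lemma 6.2.** *In the setting of Lemma 6.1, after increasing $C$ and $s_0$, the following holds. Let $\sigma\ge0$, and let $\gamma$ be a minimizer on $[-t,-\sigma]$ that stays outside $B_R$. Let $w_s$ be its mean velocity on $[-s,-\sigma]$, and suppose $2v_-\le|w_t|\le v_+/2$. Then, for $\max(s_0,2\sigma)\le s\le t$,*
$$|w_s-w_t|\le Cs^{-1/3},\qquad K_{w_s}(\gamma|_{[-s,-\sigma]})\le N(\gamma|_{[-s,-\sigma]})\le Cs^{1/3}.$$

*Proof.* Comparison with the chord gives $K_{w_s}\le N$ on $[-s,-\sigma]$. If $|w_s|\in[v_-,v_+]$, Lemma 6.1 then gives $N\le Cs^{1/3}$. For $s'\in[s/2,s]$ with $s'\ge2\sigma$, we have $s'-\sigma\ge s/4$, so
$$|w_{s'}-w_s|^2\le\frac{2K_{w_s}}{s'-\sigma}\le Cs^{-2/3}.$$
Iterate along $t,t/2,t/4,\dots$. The increments down to scale $s$ sum to at most $Cs^{-1/3}$. If $s_0$ is large, this keeps the mean speeds in $[v_-,v_+]$, which closes the induction. ∎

*Proof of part (1) of Theorem 3.3.* Take $v_-=q/4$, $v_+=4q$ and a large integer $R$. Let $\gamma$ be a minimizer for $A^{-\ell,0}(0,x)$, with $\ell=L|x|$ as in (6.1). By (5.2), its terminal velocity is $u(0,x)$ whenever the latter exists. Let $-\sigma$ be its last visit, and $w$ its mean velocity on $[-\sigma,0]$.

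By (6.1) and Lemma 4.3(a), $A(\gamma|_{[-\sigma,0]})+\lambda\sigma\le q|x|+o(|x|)$. By the law of large numbers, this piece collects at most $\hat m\sigma+o(|x|)$ points. Since $\sigma|w|=|x|+O(1)$, dividing by $\sigma$ gives
$$\tfrac12(|w|-q)^2\le\hat m+o(1)|w|.$$
Consequently $\sigma\to\infty$, and $\limsup_{|x|\to\infty}\big|w-qx/|x|\big|\le\sqrt{2\hat m}$.

Fix $s\ge s_0$. By Lemma 6.2, the mean velocity on $[-s,0]$ is within $Cs^{-1/3}$ of $w$, and the energy on $[-s,0]$ stays bounded as $|x|\to\infty$. The slab $[-s,0]\times\mathbb R^d$ contains finitely many Poisson points. So for large $|x|$ this piece avoids all of them and is straight. Thus
$$\limsup_{|x|\to\infty}\big|u(0,x)-qx/|x|\big|\le\sqrt{2\hat m}+Cs^{-1/3}.$$
Let $s\to\infty$ and then $R\to\infty$. ∎

## 7. The basin of attraction

We return to general $m$ satisfying (2.1) and (P).

**Lemma 7.1.** *For each $\eta>0$ there is $C_\eta$, and for each $\varepsilon>0$ a tame $Y$ depending on $\eta$ and $\varepsilon$, with the following property. Let $V\in\mathbb V_\eta$, and let $\gamma$ be a $V$-minimizer on $[s,t]$ ending at $x$. Let $\sigma$ be its first visit, or $\sigma=t$ if there is none. Then*
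$$\sigma-s\le C_\eta(R+|x|)+\varepsilon|s|+Y .$$

*Proof.* Put $y=\gamma(s)$ and $z=\gamma(\sigma)$, so that $|z|\le R+|x|$. We may assume $\sigma-s\ge|z|+4$. Here $\mathcal E$ refers to the variables $s,\sigma,y,z$. The restriction of $\gamma$ to $[s,\sigma]$ is a $V$-minimizer that stays outside $B_R$. Comparing it with a path from $(s,0)$, by Lemma 4.3(b), gives
$$V(y)-V(0)+A_R^{s,\sigma}(y,z)+\lambda(\sigma-s)\le C|z|+\mathcal E .$$
Use $V\in\mathbb V_\eta$ and each of the two lower bounds in Lemma 4.3(c). This yields
$$\eta|y|\le C|z|+1/\eta+2\mathcal E,\qquad\delta(\sigma-s)\le\sqrt{2\lambda}|y|+C|z|+1/\eta+2\mathcal E .$$
Hence $|y|+\sigma-s\le C_\eta(1+|z|+\mathcal E)$. Now $\mathcal E\le\varepsilon(2|s|+\sigma-s+|y|+|z|)+Y$. For small $\varepsilon$, the terms in $|y|$ and $\sigma-s$ can be absorbed on the left. ∎

*Proof of part (5) and of uniqueness.* Let $s\in\{-\ell,0\}$ and $V\in\mathbb V_\eta$. Choose $c_\eta\le c_0$ small, and let $\ell$ exceed a suitable tame $T_\eta\ge\ell_0$. By Lemma 7.1, every $V$-minimizer that starts at time $s$ and ends in $[s+3\ell/4,\infty)\times B_{c_\eta\ell}$ visits by time $s+\ell/4$.

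It therefore passes through the gate $p=(t^*,x^*)$ of Lemma 5.3. On this set, by (5.2),
$$\Phi^{s,t}V(x)=\Phi^{s,t^*}V(x^*)+A(p;(t,x))=U(t,x)+\mathrm{const}.$$
Taking $t=s+\ell$ gives part (5). Taking $s=s_n$ and $V=\tilde U(s_n,\cdot)$ shows that $\tilde U-U$ is constant on sets that exhaust space-time.

Finally, suppose a skew-invariant solution has $\chi>0$ with positive probability. Then it belongs to some $\mathbb V_\eta$ with positive probability. By ergodicity of $\theta^1$, almost surely it does so at infinitely many negative integer times. ∎

**Lemma 7.2.** *Almost surely, for every $V\in\mathbb V$ with $\mathsf d(\Phi^{0,t}V,U(t,\cdot))\to0$, the difference $\Phi^{0,t}V(0)-U(t,0)$ is constant for large $t$.*

*Proof.* Let $G(t,x)=\Phi^{0,t}V(x)-U(t,x)$. There is $t_0>0$ such that $G(t,\cdot)$ is constant on $B_1$ for every $t\ge t_0$. Fix $t_1>t_0$, and let $t_0\le t'<t\le t_1$.

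Let $\gamma$ be a $V$-minimizer on $[0,t]$ ending at $0$. Along $\gamma$, the increment of $\Phi^{0,\cdot}V$ equals the action, and the increment of $U$ is at most the action. So $G(t,0)\ge G(t',\gamma(t'))$.

By (4.1), the energy of $\gamma$ is bounded uniformly in $t\in[t_0,t_1]$. Hence $\gamma(t')\in B_1$ whenever $t-t'$ is below a threshold independent of $t$. In that case $G(t,0)\ge G(t',0)$. The same argument with $U(0,\cdot)$-minimizers gives the opposite inequality. So $G(\cdot,0)$ is constant on $[t_0,t_1]$. ∎

*Proof of part (6).* By (5.2) with $s=0$,
$$U(t,0)=A^{0,t}(0,0)+\mathrm{const}\quad\text{for large }t. \tag{7.1}$$
So $U(t,0)=-\lambda t+o(t)$, by Lemma 4.3(a),(b).

If $\chi(V)<0$, choose $\eta>0$ and $|y_n|\to\infty$ with $V(y_n)+h(y_n)\le-\eta|y_n|$. Put $t_n=\tau(y_n)$. Then $t_n\to\infty$ and $t_n=O(|y_n|)$. By Lemma 4.3(d),
$$\Phi^{0,t_n}V(0)-U(t_n,0)\le-\eta|y_n|+o(|y_n|)\to-\infty .$$
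Lemma 7.2 now rules out forward attraction. ∎

## 8. The critical slope

In this section $0<m(\mathbb R^d)<\infty$. At the critical slope, a path coming from infinity and a path staying near the origin gain action at the same linear rate. The outcome is decided by fluctuations of order $\sqrt t$.

**Lemma 8.1.** *Let $X_\ell=A^{0,\ell}(0,0)+\lambda\ell$. Almost surely,*
$$\limsup_{\ell\to\infty}X_\ell/\sqrt\ell=+\infty,\qquad\liminf_{\ell\to\infty}X_\ell/\sqrt\ell=-\infty .$$

*Proof.* We first show that $\mathsf EX_\ell$ is bounded. Take a minimizer from $(-\ell,0)$ to $(\ell,0)$. Let $s$ be its last visit up to time $0$, and $t$ its first visit from time $0$ on. By Lemma 5.1 and (4.1), both $t-s$ and the negative part of the action on $[s,t]$ are bounded by a tame variable independent of $\ell$.

Extend the piece before $s$ to $(1,0)$, and the piece after $t$ back to $(-1,0)$. Taking expectations gives
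$$2\alpha(\ell+1;0,0)\le\alpha(2\ell;0,0)+C .$$
Thus $g(\ell)=\mathsf EX_{\ell+2}$ satisfies $2g(\ell)\le g(2\ell)+C$. Since $0\le g(\ell)=o(\ell)$, iteration gives $g\le C$. By Lemma 4.2, $\mathsf E|X_\ell|\le C\sqrt\ell$ for $\ell\ge2$.

Now consider the active indices $k$ from the proof of Lemma 5.2 with $[k-1,k+2]\subset[0,\ell]$. There are at least $c\ell$ of them, with probability tending to $1$. Let $\mathcal G$ be generated by this set of indices and by $\omega$ outside their central cells.

By Step 3 of that proof, every minimizer for $A^{0,\ell}(0,0)$ passes through the points $p_{-1}$ and $p_1$ of each of these columns. Hence
$$X_\ell=Z+\sum_k\xi_k,$$
where $Z$ is $\mathcal G$-measurable and $\xi_k=A(p_{-1};p_1)$ for the $k$th column.

Given $\mathcal G$, the central cells are independent, and each is occupied with a fixed probability in $(0,1)$. We have $\xi_k\in[-2,-7/4]$ if the cell is occupied, and $\xi_k\in[-1,-3/4]$ if not. So the $\xi_k$ are conditionally independent and bounded, with variances bounded below.

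For a large constant $C$ and all large $\ell$, the following event has probability at least $1/2$: there are at least $c\ell$ summands, and $|\mathsf E[X_\ell\mid\mathcal G]|\le C\sqrt\ell$. On this event, the Berry–Esseen theorem applies conditionally. For every $b$ and either sign, it gives
$$\liminf_{\ell\to\infty}\mathsf P\{\pm X_\ell>b\sqrt\ell\}>0 .$$

Changing $\omega$ in a bounded time slab changes $X_\ell$ by at most the finite number of points involved. By Kolmogorov's zero–one law, both limits in the statement are deterministic. They are therefore infinite. ∎

*Proof of part (3) of Theorem 3.3.* For $V=-q|x|$, straight paths give $\Phi^{0,t}V(0)\le-q^2t/2=-\lambda t$. By (7.1), $\Phi^{0,t}V(0)-U(t,0)\le-X_t+\mathrm{const}$ for large $t$. This is unbounded below by Lemma 8.1, and Lemma 7.2 applies. ∎

*Proof of part (2) of Theorem 3.3.* We work on the event where the preceding lemmas hold for all admissible integers $R$ and rational $v_\pm$. This event does not depend on $V$. Let
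$$Q=\max\Big\{q,\ -\liminf_{|x|\to\infty}V(x)/|x|\Big\}.$$

Consider times $t_n\to\infty$ and $V$-minimizers $\gamma_n$ on $[-t_n,0]$ with bounded endpoints $x_n$, such that
$$\Phi^{-t_n,0}V(x_n)\le-Q^2t_n/2+o(t_n). \tag{8.1}$$
Let $-\sigma_n$ be the first visit of $\gamma_n$, with $\sigma_n=0$ if there is none. Let $w_n$ be the mean velocity on $[-t_n,-\sigma_n]$, and $N_n$ the number of points collected there.

By (4.1), $|\gamma_n(-t_n)|=O(t_n)$. Hence $V(\gamma_n(-t_n))\ge-Q|w_n|(t_n-\sigma_n)-o(t_n)$. Bound the energy on $[-t_n,-\sigma_n]$ below by that of the chord, and use Lemma 4.3(a) on $[-\sigma_n,0]$. Then (8.1) gives
$$\frac{t_n-\sigma_n}2(|w_n|-Q)^2+\Big(\frac{Q^2}2-\lambda\Big)\sigma_n\le N_n+o(t_n)\le\hat m\,t_n+o(t_n). \tag{8.2}$$

*Attraction when $Q=q$.* Choose $v_-\le q/4$ and $v_+\ge4q$, and take $R$ large. Fix $r>0$, and fix $\ell\ge\ell_0$ with $c_0\ell>r$.

It suffices to show that, for large $t$, all $V$-minimizers on $[-t,0]$ ending in $B_r$ visit by time $-3\ell/4$. They then pass through the gate of Lemma 5.3, and (5.2) shows that $\Phi^{-t,0}V-U(0,\cdot)$ is constant on $B_r$.

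If this fails, there is a sequence $\gamma_n$ with $x_n\in B_r$ and $\sigma_n\le\ell$. It satisfies (8.1) by Lemma 4.3(b). By (8.2), eventually $q/2\le|w_n|\le2q$. Lemma 6.2 then gives $N_n=o(t_n)$, and (8.2) improves to $|w_n|\to q$.

Fix a large $s$, and put $S=s^{3/2}$ and $z_n=|\gamma_n(-S)|$. Below, $C'$ may depend on $\omega,R,r,\ell$, but not on $s$ or $n$. Lemma 6.2 gives
$$\limsup_{n\to\infty}\frac{z_n}S\le q+\frac{C'}{\sqrt s},\qquad A(\gamma_n|_{[-S,0]})\ge\frac{z_n^2}{2S}-C'\sqrt s .$$
The second bound also uses that $[-\ell,0]\times\mathbb R^d$ contains finitely many points.

Compare $\gamma_n|_{[-S,0]}$ with the path that goes straight to $(-s,0)$, optimally to $(-1,0)$, and straight to $(0,x_n)$. Minimality gives
$$-A^{-s,-1}(0,0)\le\frac{z_n^2}{2(S-s)}-\frac{z_n^2}{2S}+C'\sqrt s=\frac s2\Big(\frac{z_n}S\Big)^2\frac1{1-s^{-1/2}}+C'\sqrt s .$$
Letting $n\to\infty$, we find $A^{-s,-1}(0,0)+\lambda s\ge-C'\sqrt s$ for all large $s$. This contradicts Lemma 8.1 for the time-reversed and shifted field.

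*No attraction when $Q>q$.* Choose $|y_n|\to\infty$ with $V(y_n)/|y_n|\to-Q$. Put $t_n=|y_n|/Q$ and $x_n=0$. The straight path from $y_n$ gives (8.1).

Fix $q'\in(q,Q)$ and $\Lambda\ge2$ with $q'^2(1-1/\Lambda)>q^2$. Choose $v_-\le q/2$ and $v_+\ge4Q$. If $R$ is large, (8.2) shows that eventually $\sigma_n\le t_n/\Lambda$ and $(q'+Q)/2\le|w_n|\le2Q$.

Let $P_{n,S}$ be the modulus of the mean velocity on $[-S,-\sigma_n]$. By Lemmas 6.2 and 4.3(a), for large $S\in[2\sigma_n,t_n]$ we have $q'\le P_{n,S}\le3Q$ and
$$A(\gamma_n|_{[-S,0]})\ge\tfrac12P_{n,S}^2(S-\sigma_n)-\lambda\sigma_n-o(S), \tag{8.3}$$
where $o(S)$ is uniform in $n$.

We claim that $\sigma_n$ is bounded. Otherwise pass to a subsequence with $\sigma_n\to\infty$, and take $S=\Lambda\sigma_n$. The chord over $[-S,0]$ has energy $P_{n,S}^2(S-\sigma_n)^2/(2S)+O(1)$. Comparing this with (8.3) gives $P_{n,S}^2(1-1/\Lambda)\le q^2+o(1)$, contrary to the choice of $\Lambda$.

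Now fix $S$ so large that three conditions hold:

* the right side of (8.3) is positive for all large $n$;
* $qS\le|\gamma_n(-S)|\le4QS$ for all large $n$;
* $U(0,z)>U(0,0)$ whenever $|z|\ge qS$.

The last condition holds for large $S$ by part (4) of Theorem 3.1. Following $\gamma_n$ until time $-S$ and then standing still, we get
$$\Phi^{-t_n,0}V(\gamma_n(-S))\le\Phi^{-t_n,0}V(0)-A(\gamma_n|_{[-S,0]})<\Phi^{-t_n,0}V(0).$$
So for all large $n$, the function $\Phi^{-t_n,0}V-U(0,\cdot)$ is not constant on the fixed ball $B_{4QS+1}$. Pullback attraction fails. ∎
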